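\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\Omega}
\newcommand{\po}{\partial\Omega}
\newcommand{\n}{\nabla}
\newcommand{\DD}{\mathscr D}
\newcommand{\RR}{\mathcal R_\lambda}
\newtheorem{tho}{Theorem}
\newtheorem{lemma}{Lemma}
\title{\Large\bf Sharp $L^p$-$L^q$ estimates of the gradient\\ of solutions to the Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract} - {\small We determine, up to multiplicative constants, the smallest function $g(t)$ for which the solutions to the Stokes initial boundary value problem in a bounded or exterior domain satisfy $\|\n v(t)\|_q\le g(t)\|\n v_0\|_p$. The result covers all $n\ge2$, all $1\le p\le q\le\infty$ and all $t>0$. In an exterior domain the estimate with $q=p$ is uniform in time if and only if $p<n$ or $p=n=2$. For $p=n\ge3$ the exact growth is $(\log t)^{1-1/n}$. We also find the leading term of $\n v(t)$ for large $t$.}

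\medskip
\noindent{\small Keywords: Stokes problem, exterior domain, gradient estimates, sharp rates.}\\
{\small AMS Subject Classifications: 35B40, 35B45, 35Q30, 76D07.}

\section{Introduction}
Let $\OO\subset\R^n$, $n\ge2$, be a bounded or exterior domain with boundary of class $C^3$. We study the problem
\begin{equation}\label{ST}
\begin{array}{l}
v_t-\Delta v+\n\pi_v=0,\quad \n\cdot v=0\quad\mbox{in }(0,\infty)\times\OO,\\[2pt]
v=0\ \mbox{ on }(0,\infty)\times\po,\qquad v=v_0\ \mbox{ on }\{0\}\times\OO .
\end{array}
\end{equation}
For $1\le p\le q\le\infty$ we write $\mu=\mu(p,q):=\frac n2\big(\frac1p-\frac1q\big)$. The estimates of $\|v(t)\|_q$ and $\|\n v(t)\|_q$ by $\|v_0\|_p$ are classical, see \cite{I,MS,DS} and, for bounded data, \cite{AG1,AG2,A}. Our subject is the estimate of $\|\n v(t)\|_q$ by $\|\n v_0\|_p$ alone. In the whole space it holds with the factor $ct^{-\mu}$.

Let $\mathscr C_0(\OO)$ be the set of smooth solenoidal fields with compact support in $\OO$. For $1\le p<\infty$, let $J^p_0(\OO)$ be its completion in the norm $\|\n\cdot\|_p$. By $J^\infty_0(\OO)$ we mean the space of \emph{all} Lipschitz solenoidal fields vanishing on $\po$; they may grow linearly. Denote by $P$ the Helmholtz projection and by $S(t)=e^{-tA}$ the Stokes semigroup. The solution with datum $v_0\in J_0^p(\OO)$ is defined by the Green identity
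\begin{equation}\label{GI}
(v(t)-v_0,\varphi)=-\int_0^t(\n v_0,\n S(\tau)P\varphi)\,d\tau,\qquad \varphi\in C_0^\infty(\OO).
\end{equation}
In Section \ref{red} we check that this makes sense, and that $v$ is the limit of the usual solutions with compactly supported data. For $1<p<\infty$ it is therefore the solution constructed in \cite{M}. We want to compute
$$N_{p,q}(t):=\sup\{\|\n v(t)\|_q:\ v_0\in J^p_0(\OO),\ \|\n v_0\|_p\le1\}.$$

This problem was studied by Maremonti \cite{M} for $1<p<\infty$. He proves $N_{p,q}(t)\le ct^{-\mu}$ for small $t$, and exponential decay in a bounded domain. In an exterior domain and for large $t$, his upper bounds are as follows.
\begin{itemize}
\item For $n=2$: $t^{\frac12-\mu}$ if $p\ne2$, and a constant if $p=2$.
\item For $p=n\ge3$: $\log t$, replaced by $(\log t)^{3/2}$ if $q=p=n=3$.
\item For $p\ne n\ge3$: $t^{-\mu}$ if $q<n$, and $t^{\frac12-\frac n{2p}}$ if $q\ge n$, with the loss of an arbitrarily small power if $q=n=3$.
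\end{itemize}
He shows that the rates for $\frac n2\le p<n$, $n\ge 3$, are sharp in an integral sense, and that there is no decay for $p\ge n\ge3$ or $p>n=2$. Whether $N_{p,p}$ is bounded in the latter cases is left open in \cite{M}. We know of no later work which settles this.

We write $f\asymp g$ if $c^{-1}g\le f\le cg$ with $c$ depending only on $\OO,p,q$. For $t\ge2$ we set
$$\Lambda_p(t):=\begin{cases}t^{\frac12-\frac n{2p}}&\mbox{if }p\ne n,\\ (\log t)^{1-\frac1n}&\mbox{if }p=n,\end{cases}\qquad\quad
\ell(t):=\begin{cases}1&\mbox{if }n\ge3,\\ \log t&\mbox{if }n=2.\end{cases}$$

\begin{tho}\label{TB}
Let $\OO$ be bounded and let $\lambda_1$ be the first eigenvalue of $A$. For $1\le p\le q\le\infty$,
$$N_{p,q}(t)\asymp(1+t^{-\mu})e^{-\lambda_1t},\qquad t>0.$$
\end{tho}

\begin{tho}\label{TE}
Let $\OO$ be an exterior domain, $n\ge2$ and $1\le p\le q\le\infty$. Then
\begin{equation}\label{main}
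N_{p,q}(t)\asymp t^{-\mu}\quad\mbox{for }0<t\le2,\qquad\qquad N_{p,q}(t)\asymp t^{-\mu}+\frac{\Lambda_p(t)}{\ell(t)}\quad\mbox{for }t\ge2 .
\end{equation}
\end{tho}

Theorem \ref{TE} is our main result. Explicitly, for $t\ge2$ the order of $N_{p,q}(t)$ is
$$\begin{array}{l|c|c}
&n\ge3&n=2\\[2pt]\hline
\rule{0pt}{13pt}q<n,\mbox{ or }q=n>p&t^{-\mu}&t^{-\mu}\\[3pt]
q=p=n&(\log t)^{1-\frac1n}&1\\[3pt]
q>p=n&(\log t)^{1-\frac1n}&(\log t)^{-\frac12}\\[3pt]
q>n,\ p\ne n&t^{\frac12-\frac n{2p}}&t^{\frac12-\frac1p}/\log t
\end{array}$$
In particular, $N_{p,p}$ is bounded if and only if $p<n$ or $p=n=2$, which answers the question of \cite{M}. The theorem improves the bounds of \cite{M} for $p=n\ge3$, for $q=n=3$, and for $n=2$ except in the case $p=q=2$. It shows that his other bounds are attained at every time, and it adds the endpoints $p=1$ and $p=\infty$.

The next result explains the two terms in \eqref{main}. In the exterior case we assume, after a translation and a dilation, that $0$ is an interior point of $\OO^c:=\R^n\setminus\OO$ and that $\OO^c\subset B_1:=\{|x|<1\}$. Fields vanishing on $\po$ are extended by zero, and $H(t)$ is the heat semigroup in $\R^n$. For $a\in\R^n$, let $V_a$ be the steady Stokes flow vanishing on $\po$ such that, as $|x|\to\infty$,
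$$V_a(x)\to a\quad\mbox{if }n\ge3,\qquad V_a(x)=2a\log|x|+O(1)\quad\mbox{if }n=2$$
(see Lemma \ref{LV}).

\begin{tho}\label{TP}
Let $\OO$ be exterior, $1\le p\le q\le\infty$ and $v_0\in J_0^p(\OO)$. Set $a(t):=(H(t)v_0)(0)$. Then, for $t\ge2$,
\begin{align}
\|\n v(t)-\n H(t)v_0\|_{L^q(\R^n)}&\le \frac{c\,t^{-\mu}}{\log t}\,\|\n v_0\|_p&&\mbox{if }1<q<n,\label{P1}\\
\Big\|\n v(t)-\frac{\n V_{a(t)}}{\ell(t)}\Big\|_{q}&\le \frac{c\,\Lambda_p(t)}{\ell(t)\log t}\,\|\n v_0\|_p&&\mbox{if }q>n.\label{P2}
\end{align}
\end{tho}

Thus $\Lambda_p(t)$ is the largest velocity which the free flow can produce at the obstacle, and for $q>n$ the gradient of $v$ is essentially that of the steady response to this velocity.

Several of our ideas have precedents. The comparison with the Cauchy problem and the use of the Green identity come from \cite{MS,M}. The role of steady flows in limiting the decay of gradients was recognized in \cite{MS}, see also \cite{H}; for the Dirichlet Laplacian see \cite{JY}. The logarithmic behaviour of the two-dimensional resolvent was analysed in \cite{BV,DS}, and Lemma \ref{LE} is a quantitative form of the asymptotics of the net force used by Abe \cite{A}. For $p=\infty$ we rely on the theorem of Abe and Giga \cite{AG1,AG2}. For $p=1$ we need an $L^1$ estimate of the gradient. Such estimates are known in a half-space \cite{GMS} and in bounded domains (\cite[Corollary 6.18]{BrG}, see also \cite{BiG}). We prove one which applies also to exterior domains. In view of \cite{M,AG1,BrG}, Theorem \ref{TB} is only a complement, obtained at no extra cost.

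In Section \ref{S2} we fix the notation and collect preliminary results. Section \ref{S3} deals with the Cauchy problem, and Section \ref{S4} with two auxiliary resolvent problems. In Section \ref{S5} we deduce estimates of the semigroup. The theorems are proved in Section \ref{S6}.

\section{Notation and preliminary results}\label{S2}
We set $(u,w):=\int_\OO u\cdot w\,dx$, without complex conjugation. Further, $B_R:=B(0,R)$, $\OO_R:=\OO\cap B_R$, $d(x):={\rm dist}(x,\po)$, and $\nu$ is the outer normal. The conjugate exponent of $r$ is $r'$, and $r^*:=nr/(n-r)$ for $r<n$. Constants denoted by $c$ depend on $\OO$, on the exponents and, where it appears, on an arbitrary fixed $T>0$.

For $1<r<\infty$, $J^r$ and $J^{1,r}$ are the closures of $\mathscr C_0(\OO)$ in $L^r$ and in $W^{1,r}$. The space $J^{1,r}$ consists of all solenoidal fields in $W_0^{1,r}(\OO)$ \cite[Section III.4]{G}. We shall work with data in
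$$\DD:=\Big\{f\in\bigcap_{1<r<\infty}J^{1,r}:\ \n f\in L^\infty\Big\}.$$
For $f\in\DD$ we put $Z(t)f:=S(t)f-H(t)f$, which is a field on $\R^n$. Finally,
$$\Sigma:=\{\lambda\ne0:|\arg\lambda|\le\tfrac{3\pi}4\},\qquad\delta:=|\lambda|^{-\frac12},\qquad\RR:=(\lambda+A)^{-1}P .$$

\begin{lemma}\label{LK}
{\rm(i)} Let $1<r<\infty$, $\lambda\in\Sigma$ and $\varphi\in L^r(\OO)$. Then $z=\RR\varphi$ is the unique field in $W^{2,r}\cap J^{1,r}$ such that $\lambda z-\Delta z+\n\pi=\varphi$ with $\n\pi\in L^r$. It does not depend on $r$, and
\begin{equation}\label{res}
\delta^{-2}\|z\|_r+\delta^{-1}\|\n z\|_r+\|D^2z\|_r+\|\n\pi\|_r\le c\|\varphi\|_r\qquad\mbox{if }|\lambda|\ge1/T .
\end{equation}
{\rm(ii)} $S(t)\DD\subset\DD$. For $1<p\le q\le\infty$ and $g\in\DD$ (or $g\in J^p$, if $p<\infty$),
\begin{equation}\label{sg}
\|S(t)g\|_q+t^{\frac12}\|\n S(t)g\|_q\le ct^{-\mu}\|g\|_p,\qquad0<t\le T .
\end{equation}
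{\rm(iii)} Let $\OO$ be exterior, $1<R<R'$ and $2\le s<\infty$. If $z\in W^{1,2}(\OO_{R'})$ is solenoidal, vanishes on $\po$ and solves $-\Delta z+\n\pi=g$, then, for a suitable constant $\pi_0$,
$$\|z\|_{W^{2,s}(\OO_R)}+\|\pi-\pi_0\|_{W^{1,s}(\OO_R)}\le c\big(\|g\|_{L^s(\OO_{R'})}+\|z\|_{W^{1,2}(\OO_{R'})}\big).$$
\end{lemma}
\begin{proof}
For (i) see \cite{FS}. It implies (ii) for $p<\infty$, see also \cite{MS}. For $p=\infty$ and $g\in\mathscr C_0(\OO)$, \eqref{sg} is the a priori estimate of \cite{AG1,AG2}; it extends to $\DD$ by density in $J^{1,r}$, $r>n$. For (iii) see \cite[Sections IV.4, IV.5]{G}.
\end{proof}

Let $\mathcal C_t$ be the boundary of $\Sigma\cap\{|\lambda|\ge1/t\}$, oriented upwards. Then
\begin{equation}\label{dun}
S(t)Pf=\frac1{2\pi i}\int_{\mathcal C_t}e^{\lambda t}\,\RR f\,d\lambda,\qquad\mbox{and}\qquad|e^{\lambda t}|\le ce^{-|\lambda|t/2}\ \mbox{ on }\mathcal C_t .
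\end{equation}

Let $G_\lambda$ be the fundamental solution of $\lambda-\Delta$ and $\Gamma_0$ the steady Stokes fundamental tensor. The fundamental tensor of the resolvent system is $\Gamma_\lambda=G_\lambda I+\lambda^{-1}\n\n(G_0-G_\lambda)$. The following bounds hold for $\lambda\in\Sigma$ and $x\ne0$. They are read off the series and the asymptotic expansion of the Bessel functions (cf.\ \cite{BV} for $n=2$ and \cite[Section 2]{S} for $n\ge3$):
\begin{gather}
|G_\lambda(x)|\le c|x|^{2-n}(\delta/|x|)^{\frac18}e^{-|x|/4\delta},\qquad|\n G_\lambda(x)|\le c|x|^{1-n}e^{-|x|/4\delta},\label{K0}\\
|\n\Gamma_\lambda(x)|\le c|x|^{1-n}(1+|x|/\delta)^{-2},\label{K1}\\
|\n^k(\Gamma_\lambda-\Gamma_0-\gamma(\lambda)I)(x)|\le c|x|^{2-n-k}(|x|/\delta)^{\frac32},\qquad k=0,1,2.\label{K2}
\end{gather}
Here $\gamma(\lambda)=c_0-\frac1{8\pi}\log\lambda$ if $n=2$, $\gamma(\lambda)=-\frac1{6\pi}\sqrt\lambda$ if $n=3$, and $\gamma(\lambda)=0$ if $n\ge4$.

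Fix $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_1$. If $h$ is solenoidal in a ball centred at $0$, then $h_i=\partial_j\Psi_{ij}$, where $\Psi$ is the antisymmetric Poincar\'e potential
\begin{equation}\label{Psi}
\Psi_{ij}(x):=\int_0^1s^{n-2}\big(h_i(sx)x_j-h_j(sx)x_i\big)\,ds .
\end{equation}
The field $\mathscr Bh:=\n\cdot(\chi\Psi)=\chi h+\Psi\n\chi$ is solenoidal, is supported in $B_2$ and equals $h$ on $B_1$. Moreover, $\|\mathscr Bh\|_{W^{2,\infty}}\le c\|h\|_{W^{2,\infty}(B_2)}$.

The next lemma is a quantitative version of the usual approximation by an inward shift followed by mollification.

\begin{lemma}\label{LA}
For $f\in\DD$ and $0<\delta\le\sqrt T$ there is a smooth $f_\delta\in\DD$, vanishing near $\OO^c$, with $\Delta f_\delta\in\DD$ and $Af_\delta=-\Delta f_\delta$, such that for $1\le p\le q\le\infty$ and $k=1,2,3$
\begin{equation}\label{app}
\|f-f_\delta\|_p\le c\delta\|\n f\|_p,\qquad\|\n^kf_\delta\|_q\le c\delta^{1-k-2\mu}\|\n f\|_p .
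\end{equation}
\end{lemma}
\begin{proof}
Choose $X\in C_0^\infty(\R^n)$ with $X\cdot\nu<0$ on $\po$, and let $\Phi_s$ be its flow. There are $s_0,c_1>0$ such that ${\rm dist}(\Phi_s(\overline\OO),\OO^c)\ge c_1s$ for $0<s\le s_0$. The Piola transform
$$T_sf:=\det(\n\Phi_{-s})\,(\n\Phi_{-s})^{-1}f\circ\Phi_{-s}$$
is solenoidal and is supported in $\Phi_s(\overline\OO)$. Let $B$ be a ball containing the support of $X$ and an open subset of $\OO^c$. Then $T_sf=f$ outside $B$, and $\|f\|_{L^p(B)}\le c\|\n f\|_p$ by the Poincar\'e inequality. Since $f\circ\Phi_{-s}-f=-\int_0^s(X\cdot\n f)\circ\Phi_{-\tau}\,d\tau$, we obtain
$$\|T_sf-f\|_p\le cs\|\n f\|_p,\qquad\|\n T_sf\|_p\le c\|\n f\|_p .$$
Take $s=s_0\delta/\sqrt T$, and let $f_\delta$ be the mollification of $T_sf$ with radius $c_1s/2$. The claims follow from Young's inequality.
\end{proof}

We conclude with the classical steady flows (cf.\ \cite[Chapter V]{G}), in the form that we need. Densities on $\po$ are identified with measures on $\R^n$.

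\begin{lemma}\label{LV}
Let $\OO$ be exterior. There are a matrix $C$ and a linear map $a\mapsto\sigma_a\in L^\infty(\po)$ such that $V_a:=Ca+\Gamma_0*\sigma_a$ vanishes on $\OO^c$. If $n\ge3$, then $C=I$. If $n=2$, then $\int_{\po}\sigma_a=-8\pi a$. Moreover,
\begin{equation}\label{V}
|\n V_a(x)|\le c|a|(1+|x|)^{1-n},\qquad|a|\le c\|\n V_a\|_{L^1(\OO_2)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $E$ be a smooth solenoidal field which vanishes on $B_1$ and, for $|x|\ge2$, equals $a$ if $n\ge3$ and $-8\pi\Gamma_0a$ if $n=2$. For $n\ge3$ take $E=a-\mathscr Ba$; for $n=2$ cut off the stream function. With a suitable $\Pi$, the field $F:=-\Delta E+\n\Pi$ has compact support. The Riesz theorem gives $z\in J^2_0(\OO)$ with $(\n z,\n\varphi)=-(F,\varphi)$ for all $\varphi\in\mathscr C_0(\OO)$. Then $V_a:=E+z$ is a steady Stokes flow, with some pressure $\pi$. By Lemma \ref{LK}(iii), $\n V_a$ and $\pi$ are bounded near $\po$.

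The extensions by zero solve $-\Delta V_a+\n\pi=\sigma_a:=(\partial_\nu V_a-\pi\nu)|_{\po}$ in $\R^n$. Hence $\n(V_a-\Gamma_0*\sigma_a)$ is biharmonic in $\R^n$. Near infinity it is the sum of an $L^2$ function and a function tending to zero, so it vanishes. This gives the representation of $V_a$ and the first bound in \eqref{V}. For $n\ge3$ we have $z\in L^{2^*}$, whence $Ca=a$. For $n=2$, the condition $\n z\in L^2$ forces $\int_{\po}\sigma_a=-8\pi a$. Finally, if $\n V_a=0$ in $\OO_2$, then $V_a\equiv0$ by analyticity, and so $a=0$. This gives the second bound in \eqref{V}.
\end{proof}

\section{The Cauchy problem}\label{S3}
In this section $\OO$ is exterior and $f\in\DD$. Young's inequality gives
\begin{equation}\label{heat}
\|\n H(t)f\|_q\le ct^{-\mu}\|\n f\|_p .
\end{equation}
We also need the size of the free flow near the obstacle. Set
$$U_\lambda:=\lambda G_\lambda*f,\qquad a_\lambda:=U_\lambda(0),\qquad[f]_p:=\|\n f\|_p+\|\n f\|_\infty .$$

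\begin{lemma}\label{LC}
Let $1\le p\le\infty$, $\lambda\in\Sigma$ and $\lambda_0>0$. Then
\begin{align}
|(H(t)f)(0)|&\le c\Lambda_p(t)\|\n f\|_p&&\mbox{if }t\ge2,\label{C1}\\
|a_\lambda|+\delta^{\frac14}\|U_\lambda-a_\lambda\|_{W^{2,\infty}(B_2)}&\le c\Lambda_p(\delta^2)[f]_p&&\mbox{if }|\lambda|\le\tfrac12,\ p\ge\tfrac{2n}5,\label{C2}\\
\|U_\lambda\|_{W^{2,\infty}(B_2)}&\le c(\lambda_0)|\lambda|^{\frac12}\|\n f\|_\infty&&\mbox{if }|\lambda|\ge\lambda_0.\label{C3}
\end{align}
\end{lemma}
\begin{proof}
Let $\bar f(\rho)$ be the mean of $f$ on $\{|x|=\rho\}$. It vanishes for small $\rho$ and tends to zero at infinity, and
$$|\bar f(\rho_2)-\bar f(\rho_1)|\le c\int_{\rho_1<|x|<\rho_2}|x|^{1-n}|\n f|\,dx .$$
We apply H\"older's inequality, integrating from infinity if $p<n$ and from small radii if $p\ge n$. This gives
$$|\bar f(\rho)|\le c\rho^{1-\frac np}\|\n f\|_p\quad(p\ne n),\qquad|\bar f(\rho)|\le c(\log(2+\rho))^{1-\frac1n}\|\n f\|_n .$$
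The heat kernel and $G_\lambda$ are radial, so \eqref{C1} and the bound for $a_\lambda$ in \eqref{C2} follow by integration. For the latter we use \eqref{K0}; the integral converges at the origin because $\frac np\le\frac52$.

By \eqref{K0} and H\"older's inequality,
$$\|\n U_\lambda\|_\infty\le c\delta^{-\frac nr}\|\n f\|_r\quad\mbox{if }\tfrac nr\le\tfrac74,\qquad\|D^2U_\lambda\|_\infty\le c\delta^{-1-\frac nr}\|\n f\|_r\quad\mbox{if }\tfrac nr\le\tfrac34 .$$
The choice $r=\infty$, together with $|a_\lambda|\le c\delta\|\n f\|_\infty$, gives \eqref{C3}. Since $\|\n f\|_r\le[f]_p$ for $r\ge p$, for $\delta\ge1$ we also get $\|U_\lambda-a_\lambda\|_{W^{2,\infty}(B_2)}\le c\delta^{-\min\{n/p,\,7/4\}}[f]_p$. As $\frac np\le\frac52$, this implies \eqref{C2}.
\end{proof}

\section{Two auxiliary resolvent problems}\label{S4}
\subsection{\it Integrable forces}
Here $\OO$ is bounded or exterior. The solution of the resolvent system is in general not bounded in $L^1$ by the force. For its gradient, the next lemma provides the missing decay away from the boundary.

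\begin{lemma}\label{LI}
Let $\lambda\in\Sigma$ and $\varrho\ge\delta$. If $\lambda z-\Delta z+\n\pi=0$ and $\n\cdot z=0$ in $B(x,\varrho)$, then
$$|\n z(x)|\le c\varrho^{-n-1}\|z\|_{L^1(B(x,\varrho))}.$$
\end{lemma}
\begin{proof}
By scaling we may take $\varrho=1$ and $|\lambda|\ge1$. Since $\pi$ is harmonic, $Lz=0$ with $L:=-\Delta+\lambda^{-1}\Delta^2$. A fundamental solution of $L$ is $E:=G_0-G_\lambda$. Each derivative of $E$ is bounded on $\{\frac12\le|y|\le1\}$, uniformly in $\lambda$. Hence $k:=L[(1-\chi(2\,\cdot))E]$ is smooth, has compact support in $B_1$, and satisfies $|\n k|\le c$. Near $x$ we have $0=Lz*(\chi(2\,\cdot)E)=z-z*k$, and the claim follows.
\end{proof}

\begin{lemma}\label{L1}
Let $\lambda\in\Sigma$, $|\lambda|\ge1/T$. If $g\in W^{1,1}(\R^n)$ vanishes on $\OO^c$, then
$$\|\n\RR g\|_1\le c\delta\,(\|g\|_1+\delta\|\n g\|_1).$$
\end{lemma}
\begin{proof}
Define $r,s,m$ by $r'=2n^2$, $s=r^*$ and $\frac2m=\frac1r+\frac1s$. Then
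\begin{equation}\label{exp}
1<r<n',\qquad(s')^*=r',\qquad\frac n{m'}=\frac n{r'}+\frac12,\qquad\frac{n-1}{m'}<\frac12 .
\end{equation}
In the first two steps, $\varphi\in L^r(\OO)$ is supported in a ball $B(y,\delta)$, and $z:=\RR\varphi$.

\emph{Step 1.} We prove that, for $\rho\ge2\delta$,
\begin{equation}\label{od}
\|z\|_{L^m(\OO\setminus B(y,\rho))}+\delta\|\n z\|_{L^m(\OO\setminus B(y,\rho))}\le c\delta^2\rho^{-\frac12}\|\varphi\|_r .
\end{equation}
Let $\eta(x):=1-\chi(2(x-y)/\rho)$, so that $\eta\varphi=0$. For $\psi\in C_0^\infty(\OO)$ let $\zeta:=\RR\psi$. Denote by $\pi$ and $\varpi$ the pressures of $z$ and $\zeta$. By \eqref{res} and the Sobolev inequality \cite[Theorem II.6.1]{G}, we can normalize them so that
$$\|\n z\|_s+\|\pi\|_s\le c\|\varphi\|_r,\qquad\|\n\zeta\|_{r'}+\|\varpi\|_{r'}\le c\|\psi\|_{s'} .$$
Test the equation of $\zeta$ with $\eta z$ and that of $z$ with $\eta\zeta$, and subtract. The terms containing $\lambda$ cancel, and we find
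$$(\psi,\eta z)=\int_\OO\partial_j\eta\,(z\cdot\partial_j\zeta-\zeta\cdot\partial_jz)\,dx+\int_\OO(\pi\zeta-\varpi z)\cdot\n\eta\,dx .$$
Now $|\n\eta|\le c/\rho$, $\|z\|_r\le c\delta^2\|\varphi\|_r$ and $\|\zeta\|_{s'}\le c\delta^2\|\psi\|_{s'}$. Hence $\|\eta z\|_s\le c\delta^2\rho^{-1}\|\varphi\|_r$. On the other hand, \eqref{res} and $\rho\ge\delta$ give $\delta^{-2}\|\eta z\|_r+\|\eta z\|_{W^{2,r}}\le c\|\varphi\|_r$. Thus \eqref{od} follows from the H\"older and Gagliardo--Nirenberg inequalities
$$\|w\|_m\le\|w\|_s^{\frac12}\|w\|_r^{\frac12},\qquad\|\n w\|_m\le c\|w\|_s^{\frac12}\|w\|_{W^{2,r}}^{\frac12},$$
applied to $w=\eta z$.

\emph{Step 2.} We prove that
\begin{equation}\label{atom}
\|\n z\|_1\le c\delta^{1+\frac n{r'}}\|\varphi\|_r .
\end{equation}
The integral over $\OO\cap B(y,4\delta)$ satisfies this bound by \eqref{res}. Let $\rho=2^k\delta$, $k\ge2$, and $A_\rho:=\{x\in\OO:\rho\le|x-y|<2\rho\}$. Since $\po$ is compact and of class $C^1$,
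\begin{equation}\label{layer}
|\{x\in B(y,3\rho):d(x)<\tau\}|\le c\tau\rho^{n-1}\qquad\mbox{for all }\tau>0 .
\end{equation}
By \eqref{od} and H\"older's inequality,
\begin{equation}\label{ann}
\int_{A_\rho\cap\{d<4\delta\}}|\n z|\,dx\le c(\delta\rho^{n-1})^{\frac1{m'}}\,\delta\rho^{-\frac12}\|\varphi\|_r .
\end{equation}
On the rest of $A_\rho$ we apply Lemma \ref{LI} with $\varrho(x):=\frac14\min\{d(x),\rho\}\ge\delta$. The balls $B(x,\varrho(x))$ lie in
$$E_\rho:=\{x\in\OO:\ \rho/2\le|x-y|\le3\rho,\ d(x)\ge\delta\},$$
and on each of them $\varrho$ is comparable to $\varrho(x)$. By Fubini's theorem,
$$\int_{A_\rho\cap\{d\ge4\delta\}}|\n z|\,dx\le c\int_{E_\rho}\frac{|z|}\varrho\,dx\le c\|z\|_{L^m(E_\rho)}\|\varrho^{-1}\|_{L^{m'}(E_\rho)} .$$
Since $m'>1$, \eqref{layer} gives $\|\varrho^{-1}\|_{L^{m'}(E_\rho)}\le c\delta^{-1}(\delta\rho^{n-1})^{1/m'}$. By \eqref{od}, this part of the integral is therefore also bounded by the right-hand side of \eqref{ann}. In view of \eqref{exp}, the sum over $k$ is at most $c\delta^{\frac12+\frac n{m'}}\|\varphi\|_r$, which is \eqref{atom}.

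\emph{Step 3.} Let $\{\chi_j\}$ be a partition of unity in $\R^n$ subordinate to balls of radius $\delta$ with bounded overlap, such that $|\n\chi_j|\le c/\delta$. By the H\"older and Sobolev inequalities, $\delta^{n/r'}\|\chi_jg\|_r\le c\delta\|\n(\chi_jg)\|_1$. It remains to apply \eqref{atom} to each $\chi_jg$ and to sum.
\end{proof}

\subsection{\it Prescribed boundary values}
Now $\OO$ is exterior. For a solenoidal $h\in W^{2,\infty}(B_2)$ set
$$W_\lambda h:=\mathscr Bh-\RR(\lambda-\Delta)\mathscr Bh .$$
This field belongs to $W^{1,2}(\OO)$, equals $h$ on $\po$ and solves the homogeneous resolvent system. By the energy identity it is the only field with these properties. Let
$$\omega_\lambda(x):=(1+|x|)^{1-n}\Big(1+\frac{|x|}{1+\delta}\Big)^{-2},\qquad
\kappa_q(t):=\begin{cases}1&\mbox{if }q>n',\\(\log t)^{\frac1q}&\mbox{if }q=n',\\t^{\frac12(1-n+\frac nq)}&\mbox{if }1\le q<n'.\end{cases}$$
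Then $\|\omega_\lambda\|_q\le c\kappa_q(2+\delta^2)$ for $1\le q\le\infty$.

\begin{lemma}\label{LW}
For all $\lambda\in\Sigma$ we have $|\n W_\lambda h|\le c(1+|\lambda|)\|h\|_{W^{2,\infty}(B_2)}\,\omega_\lambda$ in $\OO$.
\end{lemma}
\begin{proof}
Let $g:=(\lambda-\Delta)\mathscr Bh$, restricted to $\OO$, and $z:=\RR g$. It suffices to prove $|\n z|\le c\|g\|_\infty\omega_\lambda$. With a suitable normalization of the pressure,
\begin{equation}\label{loc}
\|z\|_{W^{2,2n}(\OO_3)}+\|\pi\|_{W^{1,2n}(\OO_3)}\le c\|g\|_\infty .
\end{equation}
For $|\lambda|\ge1$ this follows from \eqref{res}. For $|\lambda|\le1$, the energy identity gives $\|\n z\|_2^2\le c\|g\|_\infty\|z\|_{L^2(\OO_2)}$. Hence $\|z\|_{W^{1,2}(\OO_4)}\le c\|g\|_\infty$ by the Poincar\'e inequality. Then \eqref{loc} follows from finitely many applications of Lemma \ref{LK}(iii), with right-hand side $g-\lambda z$, and of the Sobolev embedding.

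By \eqref{loc}, $|\n z|+|\pi|\le c\|g\|_\infty$ in $\OO_3$. The extensions by zero solve the resolvent system in $\R^n$ with right-hand side $F:=g+(\partial_\nu z-\pi\nu)|_{\po}$. This is a measure supported in $B_2$, with total variation at most $c\|g\|_\infty$. Thus $z=\Gamma_\lambda*F$, and \eqref{K1} gives the bound for $|x|\ge3$.
\end{proof}

For $f\in\DD$ put $w_\lambda:=\lambda\RR f-U_\lambda=-W_\lambda U_\lambda$ in $\OO$. With the notation of Lemma \ref{LV}, extended linearly to complex vectors, define the matrix $M(\lambda)$ by $M(\lambda)b:=Cb-\gamma(\lambda)\int_{\po}\sigma_b$. As $\lambda\to0$,
\begin{equation}\label{M}
M(\lambda)=I+O(\delta^{-1})\quad\mbox{if }n\ge3,\qquad M(\lambda)=-(\log\lambda)I+O(1)\quad\mbox{if }n=2 .
\end{equation}
We fix $\lambda_0\in(0,\frac12]$ such that $|M(\lambda)^{-1}|\le c/\ell(\delta^2)$ for $\lambda\in\Sigma$, $|\lambda|\le\lambda_0$.

\begin{lemma}\label{LE}
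Let $p\ge\max\{1,\frac{2n}5\}$, $\lambda\in\Sigma$, $|\lambda|\le\lambda_0$ and $b:=M(\lambda)^{-1}a_\lambda$. Then
\begin{align}
\|\n w_\lambda\|_q&\le c\,\kappa_q(\delta^2)\,\frac{\Lambda_p(\delta^2)}{\ell(\delta^2)}\,[f]_p&&\mbox{if }1\le q\le\infty,\label{E1}\\
\|\n w_\lambda-\n V_b\|_q&\le c\,\delta^{-\varepsilon}\Lambda_p(\delta^2)\,[f]_p&&\mbox{if }q>n,\label{E2}
\end{align}
where $\varepsilon=\varepsilon(n,q)>0$.
\end{lemma}
\begin{proof}
The field $e_\lambda:=(\Gamma_\lambda-\Gamma_0-\gamma(\lambda)I)*\sigma_b$ is solenoidal. The function $|x-y|^{\frac32-n}$ is integrable on $\po$ with respect to $y$, uniformly in $x$. Hence \eqref{K1} and \eqref{K2} yield
\begin{equation}\label{e}
\|e_\lambda\|_{W^{2,\infty}(B_2)}\le c\delta^{-\frac32}|b|,\qquad|\n e_\lambda(x)|\le c|b|(1+|x|)^{1-n}\min\Big\{1,\frac{1+|x|}\delta\Big\}^{\frac32}.
\end{equation}
By the choice of $b$,
$$\Gamma_\lambda*\sigma_b=V_b-M(\lambda)b+e_\lambda=V_b-a_\lambda+e_\lambda .$$
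Therefore $U_\lambda+\Gamma_\lambda*\sigma_b$ coincides on $\po$ with $h:=U_\lambda-a_\lambda+e_\lambda$. By uniqueness,
$$w_\lambda=\Gamma_\lambda*\sigma_b-W_\lambda h,\qquad\mbox{and so}\qquad\n w_\lambda-\n V_b=\n e_\lambda-\n W_\lambda h .$$
From \eqref{C2} and \eqref{e} we get
$$|b|\le c\,\frac{\Lambda_p(\delta^2)}{\ell(\delta^2)}[f]_p,\qquad\|h\|_{W^{2,\infty}(B_2)}\le c\delta^{-\frac14}\Lambda_p(\delta^2)[f]_p .$$
Moreover, $|\n\Gamma_\lambda*\sigma_b|\le c|b|\omega_\lambda$; this follows from \eqref{V} and \eqref{e} in $\OO_2$, and from \eqref{K1} elsewhere. Lemma \ref{LW} now gives \eqref{E1}. If $q>n$, choose $0<\varepsilon<\min\{\frac14,n-1-\frac nq\}$. Then \eqref{e} implies $\|\n e_\lambda\|_q\le c\delta^{-\varepsilon}|b|$, and \eqref{E2} follows.
\end{proof}

\section{Consequences of the results of Sections \ref{S3} and \ref{S4}}\label{S5}
\begin{lemma}\label{LS}
Let $\OO$ be bounded or exterior, $f\in\DD$ and $1\le p\le q\le\infty$. Then
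\begin{equation}\label{short}
\|\n S(t)f\|_q\le ct^{-\mu}\|\n f\|_p,\qquad0<t\le T .
\end{equation}
If $q>1$ and $\mu\le\frac18$, then also
\begin{equation}\label{Z1}
\|Z(1)f\|_{L^q(\R^n)}\le c\|\n f\|_p .
\end{equation}
\end{lemma}
\begin{proof}
Let $f_\delta$ be given by Lemma \ref{LA}, with $\delta=\sqrt t$. Then
\begin{equation}\label{dec}
S(t)f=f_\delta+S(t)(f-f_\delta)+\int_0^tS(\tau)\Delta f_\delta\,d\tau .
\end{equation}
If $p>1$, \eqref{sg} gives
$$\|\n S(t)f\|_q\le\|\n f_\delta\|_q+ct^{-\frac12-\mu}\|f-f_\delta\|_p+ct^{\frac12}\|\Delta f_\delta\|_q ,$$
and \eqref{short} follows from \eqref{app}.

Let $p=1$. For $\lambda\in\mathcal C_t$, and now $\delta=|\lambda|^{-1/2}$, we have
$$\lambda\RR f=f_\delta+\RR g,\qquad g:=\lambda(f-f_\delta)+\Delta f_\delta .$$
By \eqref{app}, $\|g\|_1+\delta\|\n g\|_1\le c\delta^{-1}\|\n f\|_1$. Hence Lemma \ref{L1} gives $\|\lambda\n\RR f\|_1\le c\|\n f\|_1$, and \eqref{dun} gives \eqref{short} for $q=1$. For $q=\infty$, \eqref{sg} and the Sobolev inequality give
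$$\|\n S(t)f\|_\infty\le ct^{-\frac n2}\|f\|_{n'}\le ct^{-\frac n2}\|\n f\|_1.$$
The remaining values of $q$ follow by H\"older's inequality.

Finally, \eqref{dec} holds also with $H$ in place of $S$. Subtracting the two identities for $t=\delta=1$, we find
$$\|Z(1)f\|_q\le c(\|f-f_1\|_q+\|\Delta f_1\|_q)\qquad\mbox{for }q>1.$$
If $\mu\le\frac18$, then $W^{1,p}\subset L^q$, and \eqref{Z1} follows from \eqref{app}.
\end{proof}

\begin{lemma}\label{LL}
Let $\OO$ be exterior, $f\in\DD$, $p\ge\max\{1,\frac{2n}5\}$, $t\ge2$ and $\alpha:=(H(t)f)(0)$. Then
\begin{align}
\|\n Z(t)f\|_{L^q(\OO)}&\le c\,\kappa_q(t)\,\frac{\Lambda_p(t)}{\ell(t)}\,[f]_p&&\mbox{if }1\le q\le\infty,\label{La}\\
\Big\|\n Z(t)f-\frac{\n V_\alpha}{\ell(t)}\Big\|_{L^q(\OO)}&\le \frac{c\,\Lambda_p(t)}{\ell(t)\log t}\,[f]_p&&\mbox{if }q>n.\label{Lb}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{dun} and its analogue for $H(t)$,
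$$Z(t)f=\frac1{2\pi i}\int_{\mathcal C_t}e^{\lambda t}w_\lambda\frac{d\lambda}\lambda\quad\mbox{in }\OO,\qquad\alpha=\frac1{2\pi i}\int_{\mathcal C_t}e^{\lambda t}a_\lambda\frac{d\lambda}\lambda .$$
For $|\lambda|\ge\lambda_0$, Lemma \ref{LW} and \eqref{C3} give $\|\n w_\lambda\|_q+|a_\lambda|\le c|\lambda|^{3/2}[f]_p$. So this part of the contour contributes at most $ce^{-\lambda_0t/4}[f]_p$.

On the remaining part put $s:=|\lambda|t\ge1$, so that $\delta^2=t/s\ge2$. If $F(t)=t^{\beta_1}(\log t)^{\beta_2}$, then $F(t/s)\le cs^kF(t)$ for some $k=k(\beta_1,\beta_2)$. Since $|e^{\lambda t}|\le ce^{-s/2}$, a bound of $w_\lambda$ by $F(\delta^2)$ integrates to a bound by $cF(t)$. Thus \eqref{E1} gives \eqref{La}.

By \eqref{M},
$$|M(\lambda)^{-1}-\ell(t)^{-1}I|\le c\delta^{-1}\quad\mbox{if }n\ge3,\qquad|M(\lambda)^{-1}-\ell(t)^{-1}I|\le c\,\frac{1+\log s}{\log t\,\log\delta^2}\quad\mbox{if }n=2.$$
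We combine this with \eqref{E2}, \eqref{C2} and \eqref{V} to estimate $\n w_\lambda-\ell(t)^{-1}\n V_{a_\lambda}$ in $L^q$. Integrating as before, we get \eqref{Lb}.
\end{proof}

\section{Proof of Theorems \ref{TB}, \ref{TE} and \ref{TP}}\label{S6}
\subsection{\it Reduction to data in $\DD$}\label{red}
For $\varphi\in C_0^\infty(\OO)$, the function $\tau\mapsto\|\n S(\tau)P\varphi\|_{p'}$ is integrable on $(0,T)$. For $p'>1$ this follows from \eqref{sg}, since $P\varphi\in J^r$ for all $r\in(1,\infty)$. For $p'=1$, Lemma \ref{L1} and \eqref{dun} give the bound $c(\tau^{-1/2}\|\varphi\|_1+\|\n\varphi\|_1)$. Hence \eqref{GI} defines $v(t)$. If $v_0\in\DD$, then $v(t)=S(t)v_0$, as one sees by differentiating $(v_0,S(\tau)P\varphi)$.

If $p<\infty$, every $v_0\in J_0^p(\OO)$ is the limit of a sequence $v_0^k\in\mathscr C_0(\OO)$. If $p=\infty$ and $\OO$ is bounded, then $v_0\in\DD$. If $p=\infty$ and $\OO$ is exterior, let $\Psi$ be the potential \eqref{Psi} of $v_0$, and put $v_0^k:=\n\cdot(\chi(\cdot/k)\Psi)$. Since $|\Psi|+|x||\n\Psi|\le c|x|^2\|\n v_0\|_\infty$, we have $v_0^k\in\DD$, $v_0^k=v_0$ on $B_k$, and $\|\n v_0^k\|_\infty\le c\|\n v_0\|_\infty$.

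In all cases \eqref{GI} shows that $S(t)v_0^k\to v(t)$ in the sense of distributions. By \eqref{short} with $q=\infty$, the convergence is locally uniform in $\overline\OO$. Thus $v$ solves \eqref{ST} in the sense of distributions and vanishes on $\po$. Also $H(t)v_0^k\to H(t)v_0$ locally uniformly. Our upper bounds pass to the limit, in norm if $p<\infty$ and by weak-$*$ lower semicontinuity if $p=\infty$. It therefore suffices to prove them for $v_0\in\DD$. Since $S(t)\DD\subset\DD$, such bounds can be composed.

\subsection{\it Proof of Theorem \ref{TB}}\label{pb}
For $t\le3$ the upper bound is \eqref{short}. For $t\ge3$, \eqref{sg}, the spectral theorem, the Poincar\'e inequality and \eqref{short} give
$$\|\n v(t)\|_q\le c\|v(t-1)\|_2\le ce^{-\lambda_1t}\|v(1)\|_2\le ce^{-\lambda_1t}\|\n v_0\|_p .$$
A first eigenfunction belongs to $J_0^p(\OO)$ for every $p$, so $N_{p,q}(t)\ge ce^{-\lambda_1t}$.

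Let $\xi$ be a unit vector, $\phi:=\mathscr B\xi$ and $\phi_\rho(x):=\phi(x/\rho)$. Let $\rho=R\sqrt t$, and suppose that $B(x_0,2\rho)\subset\OO$. For $v_0:=\phi_\rho(\cdot-x_0)$ we have
$$\|v(t)-v_0\|_2\le t\|\Delta v_0\|_2=cR^{-2}\|v_0\|_2 .$$
We fix $R$ so large that $(v(t),v_0)\ge\frac12\|v_0\|_2^2=c\rho^n$. By the definition of $\mathscr B$, $v_0=\n\cdot\Theta$ with $\Theta\in C_0^\infty(\OO)$ and $\|\Theta\|_{q'}=c\rho^{1+n/q'}$. Hence $\rho^n\le c\rho^{1+n/q'}\|\n v(t)\|_q$. Since $\|\n v_0\|_p=c\rho^{n/p-1}$, we conclude that
\begin{equation}\label{low}
N_{p,q}(t)\ge ct^{-\mu}.
\end{equation}
This holds for small $t$ if $\OO$ is bounded, which completes the proof. If $\OO$ is exterior, it holds for every $t>0$.\hfill$\Box$

\subsection{\it Proof of Theorem \ref{TP} and of the upper bound in Theorem \ref{TE}}
Let $v_0\in\DD$ with $\|\n v_0\|_p\le1$. On bounded time intervals all the claims follow from \eqref{short}, \eqref{heat}, \eqref{C1} and \eqref{V}. So we may assume that $t$ is large.

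\medskip
{\sc The case $q<n$.} Suppose first that $\mu\le\frac18$. Put $f:=S(1)v_0$ and $r:=\max\{p,\frac{2n}5\}$. By \eqref{short}, $\|\n f\|_p+[f]_r\le c$. We claim that
\begin{equation}\label{cmp}
\kappa_q(t)\Lambda_r(t)/\ell(t)\le ct^{-\mu}/\log t .
\end{equation}
There are three cases.
\begin{itemize}
\item If $n=2$, then $r=p$ and $\kappa_q\Lambda_p=t^{-\mu}$.
\item If $n\ge3$ and $r=p$, then $\kappa_q\Lambda_p=t^{-\mu}\kappa_qt^{\frac12-\frac n{2q}}$. The factor $\kappa_qt^{\frac12-\frac n{2q}}$ is a negative power of $t$ for $n'<q<n$, and is at most $t^{1-\frac n2}\log t$ for $q\le n'$.
\item If $r>p$, then $\Lambda_r=t^{-3/4}$ and $\kappa_q\le ct^{1/2}$, so that $\kappa_q\Lambda_r\le ct^{-\mu-1/8}$.
\end{itemize}
This proves \eqref{cmp}. On $\OO^c$ we have $|\n Z(t-1)f|=|\n H(t-1)f|\le ct^{-n/2p}$. Together with \eqref{La} and \eqref{cmp}, this gives
$$\|\n Z(t-1)f\|_{L^q(\R^n)}\le ct^{-\mu}/\log t .$$
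Since $v(t)=H(t-1)f+Z(t-1)f$, it follows from \eqref{heat} that
\begin{equation}\label{sub}
\|\n v(t)\|_q\le ct^{-\mu}\|\n v_0\|_p .
\end{equation}
Next, $Z(t)v_0=Z(t-1)f+H(t-1)Z(1)v_0$. If $q>1$, \eqref{Z1} shows that the gradient of the last term is at most $ct^{-1/2}$ in $L^q$. This proves \eqref{P1}.

For general $1\le p<q<n$, choose $p=p_0<p_1<\dots<p_k=q$ with $\mu(p_j,p_{j+1})\le\frac18$. Then \eqref{sub} follows from the semigroup property. Estimate \eqref{P1} follows by induction on $k$ from \eqref{sub}, \eqref{heat} and the identity $Z(2t)=Z(t)S(t)+H(t)Z(t)$.

\medskip
{\sc The case $q\ge n$.} If $p\ge n$, set $r:=p$ and $\tau:=t-1$. If $p<n$, fix $r$ with $\max\{p,\frac{2n}5\}<r<n$, and set $\tau:=t/2$. Let $f:=S(t-\tau)v_0$. In both cases
\begin{equation}\label{fr}
[f]_r\le ct^{-\mu(p,r)},\qquad\mbox{and hence}\qquad\Lambda_r(\tau)[f]_r\le c\Lambda_p(t).
\end{equation}
For $p\ge n$ this is \eqref{short}. For $p<n$ we use \eqref{sub} up to the time $t/2-1$, and then \eqref{short}. Now
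$$v(t)=H(\tau)f+Z(\tau)f,\qquad\|\n H(\tau)f\|_q\le ct^{-\mu},$$
and \eqref{La} gives
$$\|\n v(t)\|_q\le c\big(t^{-\mu}+\kappa_q(t)\Lambda_p(t)/\ell(t)\big).$$
Here $\kappa_q=1$ unless $q=n=2$. In that case $\kappa_2\Lambda_p/\ell=\Lambda_p(\log t)^{-1/2}\le ct^{-\mu}$. The upper bound in \eqref{main} is now proved for all $p,q$.

Finally, let $q>n$. Then $t^{-\mu}\le c\Lambda_p(t)/(\log t)^2$, so the term $H(\tau)f$ is within the error allowed in \eqref{P2}. By \eqref{Lb} and \eqref{fr}, estimate \eqref{P2} holds with $\ell(\tau)^{-1}V_\alpha$, $\alpha:=(H(\tau)f)(0)$, in place of $\ell(t)^{-1}V_{a(t)}$. We have $|a(t)|\le c\Lambda_p(t)$ by \eqref{C1}, and $|\ell(\tau)^{-1}-\ell(t)^{-1}|\le c/(\ell(t)\log t)$. In view of \eqref{V}, it remains to show that
$$|\alpha-a(t)|=|(H(\tau)Z(t-\tau)v_0)(0)|\le c\Lambda_p(t)/\log t .$$
If $p\ge n$, the left-hand side is at most $ct^{-n/2p}\|Z(1)v_0\|_p\le ct^{-n/2p}$, by \eqref{Z1}. If $p<n$, the Sobolev inequality and \eqref{P1} bound it by
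$$ct^{-\frac n{2r^*}}\|Z(t/2)v_0\|_{r^*}\le c\Lambda_r(t)\|\n Z(t/2)v_0\|_r\le c\Lambda_p(t)/\log t .$$
Theorem \ref{TP} is proved.\hfill$\Box$

\subsection{\it Proof of the lower bound in Theorem \ref{TE}}
By \eqref{low}, we only have to show that $N_{p,q}(t)\ge c\Lambda_p(t)/\ell(t)$ for all large $t$. Estimate \eqref{P2}, with $\infty$ in place of $q$, and \eqref{V} give
$$c\|\n v(t)\|_q\ge\|\n v(t)\|_{L^1(\OO_2)}\ge\frac1{\ell(t)}\Big(\frac{|a(t)|}c-\frac{c\,\Lambda_p(t)}{\log t}\|\n v_0\|_p\Big).$$
So it suffices to find, for each large $t$, a nonzero $v_0\in\mathscr C_0(\OO)$ such that
\begin{equation}\label{test}
|a(t)|\ge c\Lambda_p(t)\|\n v_0\|_p .
\end{equation}
Let $\phi_\rho$ be as in Section \ref{pb}. It is solenoidal, equals $\xi$ for $|x|\le\rho$, and vanishes for $|x|\ge2\rho$. The value $(H(t)\phi_\rho)(0)$ depends only on $\rho/\sqrt t$. It tends to $\xi$ as $\rho/\sqrt t\to\infty$, and to $0$ as $\rho/\sqrt t\to0$.

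If $p\ne n$, take $v_0:=\phi_{R\sqrt t}-\phi_{\sqrt t/R}$, with $R$ fixed so large that $|a(t)|\ge\frac12$. For $t>R^2$ this field belongs to $\mathscr C_0(\OO)$, and $\|\n v_0\|_p=ct^{\frac n{2p}-\frac12}$. This proves \eqref{test}.

If $p=n$, define the integer $k$ by $4^k\le\sqrt t<4^{k+1}$, and take
$$v_0:=\sum_{j=1}^k\big(\phi_{2^{3k+j}}-\phi_{2^j}\big)\in\mathscr C_0(\OO).$$
The gradients of these $2k$ fields have disjoint supports and the same $L^n$ norm, so $\|\n v_0\|_n=ck^{1/n}$. Since $2^{3k}/\sqrt t\to\infty$ and $2^k/\sqrt t\to0$, we have $a(t)\cdot\xi\ge k/2$ for large $t$. As $k$ is comparable to $\log t$, \eqref{test} follows. Theorem \ref{TE} is proved.\hfill$\Box$

\end{document}
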